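# Third-order energy asymptotics and flux oscillations for surface superconductivity with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ginzburg–Landau energy of a curvilinear polygon in the whole surface regime $1<b<\Theta_0^{-1}$. The ground state energy was known up to $o(1)$. We prove that this remainder is $O(\varepsilon)$ and compute it up to $o(\varepsilon)$. It consists of a squared-curvature term, the energy of the induced field, a corner–curvature coupling, and a periodic function of the magnetic flux. The expansion is also new for smooth domains, where it determines the winding number of the order parameter.

## 1. Introduction

### 1.1 Setting and known results

Let $\Omega\subset\mathbb R^2$ be bounded by a Jordan curve made of $N\ge1$ arcs, each smooth up to its endpoints. The arcs meet at a set $\Sigma$ of vertices, with interior angles $\beta_j\in(0,2\pi)$. We allow $\beta_j=\pi$, and regard a smooth domain as having one marked vertex. Orient $\partial\Omega$ counterclockwise. Let $L$ be its length and $k$ the curvature of the arcs. Let $k_j^-$ and $k_j^+$ be the limits of $k$ before and after the $j$-th vertex.

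Fix $1<b<\Theta_0^{-1}$, where $\Theta_0$ is the de Gennes constant. Put $\mu=1/b$ and $U(\psi)=-\mu|\psi|^2+\frac\mu2|\psi|^4$. The ground state energy is
$$
E_\varepsilon^{\rm GL}=\min_{\psi,A}\ \int_\Omega\Big(|(\nabla+i\varepsilon^{-2}A)\psi|^2+\varepsilon^{-2}U(\psi)\Big)+\varepsilon^{-4}\int_{\mathbb R^2}|\operatorname{curl}A-1|^2,
$$
with $\psi\in H^1(\Omega)$ and $A\in H^1_{\rm loc}(\mathbb R^2;\mathbb R^2)$. Fix a minimizing pair $(\alpha,f)$, with $f>0$, for
$$
E_0=\min_{\alpha,f}\int_0^\infty\big(f'^2+(t+\alpha)^2f^2+U(f)\big)\,dt .
$$

Correggi and Giacomelli [CG1] proved
$$
E^{\rm GL}_\varepsilon=\frac{LE_0}\varepsilon+O(|\log\varepsilon|^2),\qquad 
\big\||\psi|^2-f^2(\operatorname{dist}(\cdot,\partial\Omega)/\varepsilon)\big\|_{L^2(\Omega)}=O(\varepsilon|\log\varepsilon|).\tag{1.1}
$$
To my knowledge, the best expansion with corners is their later result [CG2]:
$$
E^{\rm GL}_\varepsilon=\frac{LE_0}\varepsilon-E_{\rm corr}\int_{\partial\Omega}k+\sum_jE_{{\rm corner},\beta_j}+o(1).\tag{1.2}
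$$
There the corner energy is defined as a limit of Dirichlet problems in finite wedges, and $|\psi|$ is shown to be pointwise close to $f$ away from the corners. The corner energy is linear in $\pi-\beta$ to first order at $\beta=\pi$ [CG3], but not linear in general [CGK].

For smooth domains, Correggi and Rougerie [CR2] determined the energy up to $O(\varepsilon|\log\varepsilon|^C)$. They also determined $|\psi|$ on the boundary up to $O(\varepsilon^{1/4}|\log\varepsilon|^C)$, and the winding number up to $O(\varepsilon^{-3/4}|\log\varepsilon|^C)$. They remark that finer estimates should require a third-order expansion of the energy. We prove such an expansion, with or without corners.

### 1.2 Results

Unadorned norms and scalar products are those of $L^2(\mathbb R_+,dt)$. Define
$$
V=t+\alpha,\quad W=\tfrac12t^2+\alpha t,\quad H(t)=\int_t^\infty Vf^2,\quad E_1=\int_0^\infty t\big(\alpha Vf^2-f'^2-U(f)\big)dt .
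$$
Let $\mathcal L=-\partial_t^2+V^2-\mu+3\mu f^2$ with the Neumann condition, and let $g_{\sigma,\kappa}=\kappa f'-2(\sigma-\kappa W)Vf$. Define constants $\Gamma,\lambda,E_2$ by the following identity of quadratic forms in $(\sigma,\kappa)\in\mathbb R^2$:
$$
\|(\sigma-\kappa W)f\|^2-\langle g_{\sigma,\kappa},\mathcal L^{-1}g_{\sigma,\kappa}\rangle=\Gamma(\sigma-\lambda\kappa)^2+E_2\kappa^2 .\tag{1.3}
$$
We show in Section 2 that $\mathcal L>0$ and $\Gamma>0$.

Let $S=\{0<\arg x<\beta\}$, $F=\frac12x^\perp$, $\nabla_F=\nabla+iF$ and $e(\Psi)=|\nabla_F\Psi|^2+U(\Psi)$. Near each edge of $S$ we use positively oriented Cartesian coordinates $(s,t)$, with $t$ the distance to the edge. Thus $s>0$ on $\{\arg x=0\}$ and $s<0$ on $\{\arg x=\beta\}$. Set
$$
\phi_0=-\alpha s-\tfrac12st,\qquad\Psi_0=e^{i\phi_0}f(t).
$$
Let $\mathcal M_\beta$ be the set of $\Psi\in H^1_{\rm loc}(\overline S)$ with $|\Psi|\le1$ that minimize $\int e$ with respect to all perturbations of bounded support.

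**Theorem 1 (corner states).**

**(a)** For every $\beta\in(0,2\pi)$, the set $\mathcal M_\beta$ is nonempty and compact in $H^1_{\rm loc}(\overline S)$. Each $\Psi\in\mathcal M_\beta$ converges exponentially to $e^{i\vartheta_\pm}\Psi_0$ along the edges as $s\to\pm\infty$, for some phases $\vartheta_\pm$. The limit
$$
E_c(\beta)=\lim_{R\to\infty}\Big(\int_{S\cap B_R}e(\Psi)-2RE_0\Big)
$$
exists and does not depend on $\Psi$. The quantities
$$
\vartheta(\Psi)=\vartheta_+-\vartheta_-\in\mathbb R/2\pi\mathbb Z,\qquad \Lambda_\pm(\Psi)=-\frac12\int_0^\infty s^2\,e(\Psi)(\pm s,0)\,ds
$$
are well defined and continuous on $\mathcal M_\beta$. For $\beta=\pi$ we have $E_c=0$, $\vartheta=0$ and $\Lambda_\pm=0$.

**(b)** There is $\beta_0>0$ such that, for $|\beta-\pi|<\beta_0$, the element of $\mathcal M_\beta$ is unique up to a constant phase and $E_c$ is real analytic in $\beta$.

Define the effective flux
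$$
\Phi_\varepsilon=\frac{|\Omega|}{\varepsilon^2}+\frac{\alpha L}\varepsilon-\lambda\int_{\partial\Omega}k
$$
and the continuous $2\pi$-periodic function
$$
\mathcal W(\Phi)=\min\Big\{\sum_j\big(k_j^+\Lambda_+(\Psi_j)+k_j^-\Lambda_-(\Psi_j)\big)+\frac\Gamma L\delta^2\Big\}.\tag{1.4}
$$
The minimum is over $\Psi_j\in\mathcal M_{\beta_j}$ and $\delta\in\mathbb R$ with $\delta+\sum_j\vartheta(\Psi_j)\equiv\Phi\pmod{2\pi}$. We write $\tilde O(\varepsilon^m)$ for $O(\varepsilon^m|\log\varepsilon|^C)$.

**Theorem 2 (energy).** As $\varepsilon\to0$,
$$
\boxed{E^{\rm GL}_\varepsilon=\frac{LE_0}\varepsilon+E_1\!\int_{\partial\Omega}\!k+\sum_jE_c(\beta_j)+\varepsilon\Big(E_2\!\int_{\partial\Omega}\!k^2-L\|H\|^2+\mathcal W(\Phi_\varepsilon)\Big)+o(\varepsilon).}
$$
If $\Omega$ is smooth, then $\mathcal W(\Phi)=\frac\Gamma L\operatorname{dist}(\Phi,2\pi\mathbb Z)^2$ and the remainder is $\tilde O(\varepsilon^2)$.

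Comparison with (1.2), which we do not use in the proof, gives $E_1=-E_{\rm corr}$ and $E_c(\beta)=E_{{\rm corner},\beta}$.

If all $|\beta_j-\pi|<\beta_0$, Theorem 1(b) gives
$$
\mathcal W(\Phi)=\text{const}+\tfrac\Gamma L\operatorname{dist}\Big(\Phi-\sum_j\vartheta(\Psi_j),2\pi\mathbb Z\Big)^2 .
$$
The coefficient of $\varepsilon$ then oscillates over an interval of length $\pi^2\Gamma/L$. In particular, $O(\varepsilon)$ is the best possible remainder in (1.2). This is a Little–Parks effect in a simply connected sample; see [FS, HK] for such effects in other regimes. Theorem 2 holds for all angles, but for angles far from $\pi$ we do not claim that corner states are unique or that $\mathcal W$ is nonconstant.

**Theorem 3 (minimizers).** Let $(\psi,A)$ be a minimizer, with $\varepsilon$ small.

**(a)** For all $x\in\Omega$,
$$
\big||\psi(x)|-f(\operatorname{dist}(x,\partial\Omega)/\varepsilon)\big|\le C\big(\varepsilon+e^{-c\operatorname{dist}(x,\Sigma)/\varepsilon}\big).
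$$
For smooth $\Omega$ the exponential term can be dropped. The $L^2$ norm in (1.1) is at most $C\varepsilon$. It is at least $c\varepsilon$ if some $\beta_j\ne\pi$.

**(b)** Every sequence $\varepsilon\to0$ has a subsequence along which $\Phi_\varepsilon\to\Phi$ modulo $2\pi$, the blow-ups of $\psi$ at the vertices (Section 4.1) converge to states $\Psi_j\in\mathcal M_{\beta_j}$, and
$$
\varepsilon^{-3}(\operatorname{curl}A-1)\to-\Gamma\delta/L\quad\text{in }L^2_{\rm loc}(\Omega),
$$
where $((\Psi_j),\delta)$ attains the minimum in (1.4).

**(c)** If $\Omega$ is smooth, then $|2\pi\deg(\psi,\partial\Omega)+\Phi_\varepsilon|\le\pi+\tilde O(\varepsilon)$. So the degree is the integer nearest to $-\Phi_\varepsilon/2\pi$, unless that number is within $\tilde O(\varepsilon)$ of a half-integer.

**Method.** We start from the energy splitting and the potential function of Correggi and Rougerie [CR1], and upgrade their positivity statement to a two-sided coercivity estimate. Widman's hole-filling iteration then gives sharp local bounds along the sides. These justify a second-order expansion on the sides and a Hadamard-type first variation at the corners.

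Besides standard elliptic theory, we use two groups of known facts.

- Minimizers exist, solve the Ginzburg–Landau equations weakly, and satisfy $|\psi|\le1$ [FH, Chapter 15].
- The profile satisfies $0<f\le1$, $f\le Ce^{-V^2/2}$, and
$$
-f''+V^2f=\mu(1-f^2)f,\qquad f'(0)=0,\qquad\int_0^\infty Vf^2=0\tag{1.5}
$$
[CR1, Section 3]. Consequently $E_0=-\frac\mu2\int f^4$.

## 2. Coercivity in the half-plane

Put $\omega=-f'/f-V$, $\rho=2H/f^2$ and $\langle t\rangle=1+t$.

**Lemma 4.** We have $\rho\ge0$, $\rho(0)=0$, $\omega\asymp\langle t\rangle^{-1}$, $1-\rho\asymp\langle t\rangle^{-2}$ and $\int_t^\infty f^2\le Cf(t)^2/\langle t\rangle$. Moreover $e(\Psi_0)=0$ at $t=0$.

*Proof.* The function $H$ vanishes at $0$ and $\infty$, and $H'=-Vf^2$ changes sign once, from positive to negative. So $H\ge0$.

By (1.5), $g=\omega f$ solves $-g'+Vg=(1-\mu+\mu f^2)f$. Hence
$$
\omega(t)f(t)=e^{V(t)^2/2}\int_t^\infty e^{-V^2/2}(1-\mu+\mu f^2)f>0 .
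$$
Therefore $fe^{V^2/2}$ decreases. Inserting this in the integrals gives $\omega\le C/\langle t\rangle$ and the bound on $\int_t^\infty f^2$. It follows that $|f'|\le C\langle t\rangle f$, so $f\ge cf(t)$ on $[t,t+\langle t\rangle^{-1}]$. The same formula now gives $\omega\ge c/\langle t\rangle$, because $\mu<1$.

Since $(f^2-2H)'=-2\omega f^2$, we obtain
$$
(1-\rho)f^2=2\int_t^\infty\omega f^2\asymp\langle t\rangle^{-2}f^2 .
$$
Finally, differentiation shows that $2H=f'^2-V^2f^2-U(f)$. Evaluating at $t=0$ gives the last claim. ∎

Let $Kw=f\,\partial_t(w/f)$. By (1.5),
$$
\|Kw\|^2=\int|w_t|^2+(V^2-\mu+\mu f^2)|w|^2 .
$$
Thus $\mathcal L$, which has compact resolvent, is positive definite. For real $w$, integration by parts gives $2\langle Vf,w\rangle=\langle\rho f,Kw\rangle$. Hence
$$
\Gamma=\min_w\big(\langle w,\mathcal Lw\rangle-4\langle Vf,w\rangle+\|f\|^2\big)\ge\int(1-\rho^2)f^2>0 .
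$$

Now consider functions $v(s,t)$ with $t>0$, and put $D=(D_s,\partial_t)=(\partial_s-iV,\partial_t)$. A *cell* is a set $(n,n+1)\times\mathbb R_+$, with the norm $\|v\|_n^2=\int_n^{n+1}(\|v\|^2+\|Dv\|^2)\,ds$. We call $v$ *tame* if $|v|\le C$ and $\iint e^{ct}(|v|^2+|Dv|^2)\le C$ on every cell.

Decompose $v=z(s)f+y$ with $y(s,\cdot)\perp f$. Define the excess energy and the defect by
$$
\operatorname{ex}[v](s)=\int_0^\infty\big(|Dv|^2+U(v)\big)dt-E_0,
$$
$$
d[v](s)=|z'|^2+(|z|-1)^2+\|y\|^2+\|Dy\|^2,\qquad d_n=\int_n^{n+1}d[v]\,ds.
$$
Let $\theta_n$ be an argument of $z(n)$. Then $|z-e^{i\theta_n}|^2\le Cd_n$ on $[n,n+1]$. From this and the definitions,
$$
\|v-e^{i\theta_n}f\|_n^2+|e^{i\theta_{n+1}}-e^{i\theta_n}|^2\le Cd_n,\qquad d_n\le C\inf_\theta\|v-e^{i\theta}f\|_n^2 .\tag{2.1}
$$

**Lemma 5.** For tame $v$ there is a function $p[v](s)$ with the following properties.

1. $c\,d[v]\le p[v]\le C\,d[v]$, and $c$ does not depend on the tameness constants.
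2. The integral of $p[v]-\operatorname{ex}[v]$ over an interval depends only on the traces of $v$ at its ends. It vanishes if both traces are multiples of $f$.
3. $p[v]-\operatorname{ex}[v]$ is unchanged by $v\mapsto e^{i\xi(s)}v$.

*Proof.* We have $\operatorname{ex}[v]=q[v]+\frac\mu2\||v|^2-f^2\|^2$, where
$$
q[v]=\int|Dv|^2-\mu(1-f^2)|v|^2=\|Kv\|^2+\|v_s\|^2-2\int V\operatorname{Im}(\bar vv_s).
$$
Set
$$
\mathcal N[v]=\int\big(2\rho\operatorname{Im}(\bar v_sv_t)-\rho'\operatorname{Im}(\bar vv_s)\big)dt .
$$
Here $\rho'=2\rho\omega-2V(1-\rho)$ is bounded. For smooth $v$ we have $\mathcal N[v]=\partial_s\int\rho\operatorname{Im}(\bar vv_t)\,dt$. By density, $\mathcal N$ has the property stated in 2. Under $v\mapsto e^{i\xi}v$ it changes by $-\xi'\int\partial_t(\rho|v|^2)\,dt=0$.

Using $(\rho f^2)'=-2Vf^2$ we find
$$
q_*[v]:=q[v]+\mathcal N[v]=\int\rho\,|Kv+iv_s|^2+(1-\rho)\big(|Kv|^2+|v_s|^2\big).\tag{2.2}
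$$
Since $z'=\langle f,v_s\rangle/\|f\|^2$, Lemma 4 gives $|z'|^2\le Cq_*[v]$.

Next put $u=v/f-v(s,0)/f(0)$ and $m(t)=\int_t^\infty f^2$. Then
$$
\|fu\|^2=2\operatorname{Re}\int m\bar uu_t\le2\|fu\|\,\|mf^{-2}Kv\| .
$$
Lemma 4 therefore gives $\|y\|^2\le\|fu\|^2\le Cq_*[v]$. We also have
$$
q_*[y]\le2q_*[v]+2|z'|^2\|f\|^2\le Cq_*[v],\qquad \big||z|-1\big|\,\|f^2\|\le\||v|^2-f^2\|+\|y\| .
$$

For a small fixed $c_0>0$ define
$$
p[v]=\operatorname{ex}[v]+\mathcal N[v]-c_0\mathcal N[y]=q_*[v]+\tfrac\mu2\||v|^2-f^2\|^2+c_0\big(q[y]-q_*[y]\big).
$$
Properties 2 and 3 follow from those of $\mathcal N$. The lower bound in 1 follows from the estimates above and $q[y]\ge\|Dy\|^2-\mu\|y\|^2$.

For the upper bound, note that $Ky+iy_s=y_t+iD_sy+\omega y$. By (2.2) and Lemma 4, $q_*[y]\le C(\|y\|^2+\|Dy\|^2)$, and so $q_*[v]\le Cd[v]$. The quartic term is at most $Cd[v]$ because $v$ is bounded. ∎

## 3. Estimates for minimizers

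We rescale lengths by $\varepsilon$. On $\Omega_\varepsilon=\Omega/\varepsilon$ the functional becomes
$$
\mathcal G(\psi,A)=\int_{\Omega_\varepsilon}\big(|\nabla_A\psi|^2+U(\psi)\big)+\varepsilon^2\int_{\mathbb R^2}h^2,\qquad h=\varepsilon^{-2}(\operatorname{curl}A-1).
$$
Write $t(x)=\operatorname{dist}(x,\partial\Omega_\varepsilon)$ and $\mathbf j_A=\operatorname{Im}(\bar\psi\nabla_A\psi)$. A minimizer satisfies $\nabla^\perp h=\mathbf j_A1_{\Omega_\varepsilon}$, where $\nabla^\perp=(-\partial_2,\partial_1)$. In particular $h=0$ outside $\Omega_\varepsilon$.

### 3.1 Decay into the bulk

**Lemma 6.** For a minimizer there is a number $I=O(1)$ such that, for all $x\in\Omega_\varepsilon$,
$$
\int_{B_1(x)\cap\Omega_\varepsilon}\big(|\psi|^2+|\nabla_A\psi|^2\big)\le Ce^{-ct(x)},\tag{3.1}
$$
$$
\|h-I\|_{H^1(B_1(x))}\le Ce^{-ct(x)}.\tag{3.2}
$$
In a suitable gauge, $A=F+a$ with
$$
\|a\|_\infty\le C\big(\varepsilon|I|+\varepsilon^2|\log\varepsilon|\big).\tag{3.3}
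$$

*Proof.* This is a local form of Agmon's argument. For real Lipschitz $\zeta$, the equation for $\psi$ gives
$$
\int|\nabla_A(\zeta\psi)|^2\le\int(\mu\zeta^2+|\nabla\zeta|^2)|\psi|^2 .\tag{3.4}
$$
So $\nabla_A\psi$ and $\nabla h$ are bounded in $L^2$ on unit balls. Chaining balls from the exterior gives $\|h\|_{L^2(B_1(x))}\le C/\varepsilon$, that is, $\|\operatorname{curl}A-1\|_{L^2(B_1(x))}\le C\varepsilon$.

For $u\in H_0^1(\Omega_\varepsilon)$ we have $\int|\nabla_Au|^2\ge\int\operatorname{curl}A\,|u|^2$. The Sobolev inequality on unit squares and the diamagnetic inequality then give
$$
\int|\nabla_Au|^2\ge(1-C\varepsilon)\int|u|^2 .
$$
Apply this to $u=\zeta\psi$, where $\zeta=(e^{-c|\cdot-x|}-e^{-ct(x)})_+$ and $2c^2<1-\mu$. With (3.4) we get $\int\zeta^2|\psi|^2\le Ct(x)^2e^{-2ct(x)}$. Using (3.4) once more gives (3.1).

A Lipschitz domain is a John domain. So there is a point $x_*\in\Omega_\varepsilon$ to which each $x$ is joined by a unit-speed curve $x(\tau)$ with $t(x(\tau))\ge c(\tau+t(x))$. Let $I$ be the mean of $h$ on $B_1(x_*)$. Chaining along the curve and using (3.1) gives (3.2). Taking $x$ near the boundary gives $I=O(1)$.

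Finally, choose the gauge $a=\frac{\varepsilon^2}{2\pi}\frac{x^\perp}{|x|^2}*h$. Then (3.3) follows from (3.2), the embedding $H^1\subset L^4$, and the bounds
$$
\int_{\Omega_\varepsilon}\frac{dx'}{|x-x'|}\le\frac C\varepsilon,\qquad\int_{\Omega_\varepsilon}\frac{e^{-ct(x')}\,dx'}{1+|x-x'|}\le C|\log\varepsilon|.\qquad∎
$$

### 3.2 Decay of the defect along a side

Parametrize a side of $\Omega_\varepsilon$ by arclength as $\gamma(s)$, $0<s<\ell$, where $\ell\asymp\varepsilon^{-1}$. Let $\nu$ be its inward normal and $\kappa(s)=\varepsilon k(\varepsilon s)$ its curvature. Put $r(s)=\min(s,\ell-s)$ and $X(s,t)=\gamma(s)+t\nu(s)$.

Fix a small $\eta>0$, independent of $\varepsilon$, so that the triangles $\{0<t<4\eta r(s)\}$ of the different sides are embedded disjointly in $\Omega_\varepsilon$. We also require that in each triangle $|\kappa t|\le\frac12$ and $\gamma(s)$ is the unique boundary point nearest to $X(s,t)$. Outside the smaller triangles $\{t<\eta r(s)\}$ we have $t(x)\ge c\operatorname{dist}(x,\Sigma/\varepsilon)$.

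On each triangle choose $\phi$, unique up to a constant, such that
$$
X^*F+d\phi=-(V-\tfrac12\kappa t^2)\,ds .\tag{3.5}
$$
This is possible because $X^*F$ and the right side both have exterior derivative $(1-\kappa t)\,ds\wedge dt$. Write $\psi\circ X=e^{i\phi}\tilde\psi$. Then $e(\psi)\,dx=e_\kappa(\tilde\psi)\,ds\,dt$, where
$$
e_\kappa(v)=(1-\kappa t)\big(|v_t|^2+U(v)\big)+\frac{|D_sv+\frac i2\kappa t^2v|^2}{1-\kappa t}.
$$
Fix a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The *profile* of $\psi$ on the side is $v=\chi\big(t/(\eta r(s))\big)\tilde\psi$. We only use it where $r(s)\ge1$. For a minimizer it is tame, by Lemma 6.

**Lemma 7.** The profiles of a minimizer satisfy
$$
d_n\le C\big(e^{-cr(n)}+\varepsilon^2\big).\tag{3.6}
$$

*Proof.* **Step 0: a comparison inequality.** Since $\|a\|_\infty\le C\varepsilon$, the energy density with potential $F+a$ equals $|Dv|^2+U(v)+\Pi(v)$ in these coordinates. Here $\Pi$ is a Hermitian form in $(v,Dv)$ plus a multiple of $|v|^4$, with coefficients $O(\varepsilon\langle t\rangle^4)$. For tame $v$ and $\check v$, the Cauchy–Schwarz inequality gives, on the part of the $n$-th cell inside the triangle,
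$$
\iint|\Pi(\check v)-\Pi(v)|\le C\varepsilon\inf_\theta\|\check v-e^{i\theta}v\|_n .\tag{3.7}
$$
Let $\check v$ be tame and equal to the profile $v$ outside $n_1<s<n_2$. Compare $\tilde\psi$ with $\tilde\psi+\chi(t/(\eta r))(\check v-v)$, keeping $A$ fixed. For $t<\eta r$ these two functions equal $v$ and $\check v$. The region $t>\eta r$ contributes $O(e^{-cr_0})$ to all energies, where $r_0=\min(n_1,\ell-n_2)$. Minimality and Lemma 5(2) give
$$
\int_{n_1}^{n_2}p[v]\le\int_{n_1}^{n_2}p[\check v]+C\varepsilon\sum_n\inf_\theta\|\check v-e^{i\theta}v\|_n+Ce^{-cr_0}.\tag{3.8}
$$
Below, sums run over $n_1\le n<n_2$, and $n_2-n_1\ge3$.

**Step 1: a global bound.** On $[n_1+1,n_2-1]$ take $\check v=e^{i\theta(s)}f$, where $\theta$ is affine and joins $\theta_{n_1}$ to $\theta_{n_2-1}$ along the shorter arc. On the two end cells, interpolate linearly in $s$ between $v$ and $e^{i\theta_n}f$.

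By (2.1), the infimum in (3.8) is at most $C(d_n[v]^{1/2}+d_n[\check v]^{1/2})$. Lemma 5(1) and Young's inequality give
$$
\sum d_n\le C\Big(d_{n_1}+d_{n_2-1}+\frac1{n_2-n_1}+\varepsilon^2(n_2-n_1)+e^{-cr_0}\Big).\tag{3.9}
$$
For $m\le\ell/4$, let $M_m$ be this sum with $n_1=m$ and $n_2=\lfloor\ell\rfloor-m$. Tameness gives $d_n\le C$, so $M_1\le C$. Moreover
$$
M_m\le C(M_m-M_{m+1}+\varepsilon+e^{-cm}).
$$
Iteration yields $M_m\le C(e^{-cm}+\varepsilon)$. Use this bound cell by cell where $r(n)\le C|\log\varepsilon|$, and with the Cauchy–Schwarz inequality on the remaining cells. We obtain
$$
\sum_{\text{all }n}d_n^{1/2}\le C.\tag{3.10}
$$

**Step 2: removing the term $1/(n_2-n_1)$.** Suppose $n_2-n_1\le\ell/3$. We treat the case $n_2\le2\ell/3$. Otherwise $n_1\ge\ell/3$, and we exchange left and right.

Choose $\xi_0\equiv\theta_{n_1}-\theta_{n_2-1}\pmod{2\pi}$ with $|\xi_0|\le\pi$. By (2.1), $|\xi_0|\le C\sum d_n^{1/2}$. Define $\check v$ as follows.

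- On $[n_1+1,n_2-1]$, let $\check v=e^{i\theta_{n_1}}f$.
- On the first end cell interpolate to $v$, and on the last interpolate to $e^{i\xi_0}v$.
- For $s>n_2$, let $\check v=e^{i\xi(s)}v$, where $\xi$ goes linearly from $\xi_0$ to $0$ over a length $\lfloor\ell/6\rfloor$.

On this last interval $|\xi'|\le C\varepsilon|\xi_0|$, and Lemma 5(3) gives
$$
p[\check v]-p[v]=2\xi'\operatorname{Im}\int\bar vD_sv\,dt+\xi'^2\|v\|^2 .
$$
Since $\int Vf^2=0$, the integral of $\operatorname{Im}(\bar vD_sv)$ over a cell is $O(d_n^{1/2})$. Apply (3.8) on the enlarged interval. By (3.10), the twisted part contributes at most $C\varepsilon|\xi_0|\le C\varepsilon\sum d_n^{1/2}$, including the terms from (3.7). Young's inequality absorbs this, and we get
$$
\sum d_n\le C\big(d_{n_1}+d_{n_2-1}+\varepsilon^2(n_2-n_1)+e^{-cr_0}\big).
$$

Fix $n$ and let $M'_m=\sum_{|l-n|\le m}d_l$ for $m\le r(n)/4$. For some fixed $c_1\in(0,1)$ we have shown
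$$
M'_{m-1}\le c_1M'_m+C\varepsilon^2m+Ce^{-cr(n)}.
$$
Since $M'_m\le C$, iterating down to $m=0$ proves (3.6). ∎

**The upper bounds in Theorem 3(a).** Sum (3.6) over the cells, and use (3.1) outside the smaller triangles. This gives $\int_{\Omega_\varepsilon}\big(|\psi|^2-f^2(t(x))\big)^2\le C$, which is the $L^2$ bound.

The pointwise bound is trivial within bounded distance of the vertices. Elsewhere, suppose first that $B_1(x)\cap\Omega_\varepsilon$ lies in $\{t<\eta r\}$. There $u=\psi-e^{i\theta_n+i\phi}f$ solves weakly, with the natural boundary condition,
$$
-\nabla_A^2u=g_0+\nabla_A\cdot g,\qquad|g_0|\le C(|u|+\varepsilon),\quad|g|\le C\varepsilon .
$$
A linear gauge change makes $A$ bounded on the ball. The local $L^\infty$ estimate then gives
$$
\sup_{B_{1/2}(x)\cap\Omega_\varepsilon}|\psi-e^{i\theta_n+i\phi}f|\le C\big(\|u\|_{L^2(B_1(x)\cap\Omega_\varepsilon)}+\varepsilon\big)\le C(\varepsilon+e^{-cr(n)}).\tag{3.11}
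$$
At the remaining points, $t(x)\ge c\operatorname{dist}(x,\Sigma/\varepsilon)-C$. The same local estimate and (3.1) give $|\psi|+f\le Ce^{-ct(x)}$ there. For smooth $\Omega$, apply the result with two different marked points. ∎

### 3.3 The induced field

In the $\varepsilon$-dependent problem we set, from now on,
$$
R=|\log\varepsilon|^2,\qquad T=\eta R,\qquad f_T=\chi(t/T)f .
$$
Thus $e^{-cT}=O(\varepsilon^\infty)$. Call $\psi$ *admissible* if $|\psi|\le C$, if (3.1) holds with $F$ in place of $A$, and if its profiles satisfy (3.6). Minimizers are admissible. Put $\mathcal E(\psi)=\int_{\Omega_\varepsilon}e(\psi)$.

**Lemma 8.** Every admissible $\psi$ satisfies
$$
E^{\rm GL}_\varepsilon\le\mathcal E(\psi)-\varepsilon L\|H\|^2+\tilde O(\varepsilon^2).
$$
For a minimizer, equality holds.

*Proof.* Let $h_*=-H(t(x))$ in $\Omega_\varepsilon$ and $h_*=0$ outside. This function is Lipschitz, and $\int h_*^2=\varepsilon^{-1}L\|H\|^2+O(1)$. In the triangles $\nabla^\perp h_*=-Vf^2\gamma'$. By (2.1), (3.1) and (3.6),
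$$
\|\mathbf j_F-\nabla^\perp h_*\|_{L^1(\Omega_\varepsilon)}\le C+C\sum_n(d_n^{1/2}+\varepsilon)\le C.
$$
Whenever $\|a\|_\infty=\tilde O(\varepsilon^2)$, expanding the square and integrating by parts therefore gives
$$
\mathcal G(\psi,F+a)=\mathcal E(\psi)+\varepsilon^2\int(h-h_*)^2-\varepsilon^2\int h_*^2+\tilde O(\varepsilon^2).\tag{3.12}
$$
For the inequality, choose $a$ by the convolution formula of Lemma 6 with $h=h_*$.

For a minimizer we have $\mathbf j_A\cdot\gamma'=-\partial_th$. By (3.2), on each cell where $r\ge R$,
$$
\int_n^{n+1}\!\!\int_0^T\mathbf j_A\cdot\gamma'\,dt\,ds=-I+O(\varepsilon^\infty).\tag{3.13}
$$
The left side is $O(d_n^{1/2}+\varepsilon)=O(\varepsilon)$. Thus $I=O(\varepsilon)$, and (3.3) improves to $\|a\|_\infty=\tilde O(\varepsilon^2)$. Now (3.12) gives the reverse inequality. ∎

## 4. The corners

In the sector $S$ let $C_\pm=\{\pm s>0,\ 0<t<4\eta|s|\}$. For $r>0$, let $S_r$ consist of the points of $C_\pm$ with $|s|<r$ and the other points of $S$ with $|x|<r\sqrt{1+16\eta^2}$.

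### 4.1 Straightening

Place a vertex at the origin, with tangent sector $S$, and measure $s$ from it. Moving the origin is a gauge change and does not affect the profiles. Extend the two adjacent arcs smoothly past the vertex. Let $X_\pm$ be their tubular maps, and $\phi_\pm$ the phases in (3.5), normalized by $\phi_\pm(0)=0$. We regard these as functions of $x$ through the Cartesian coordinates $(s,t)$ of the two edges of $S$.

Choose cutoffs $\chi_\pm$ that are homogeneous of degree $0$, smooth and disjointly supported in $\mathbb R^2\setminus\{0\}$, and equal to $1$ on $C_\pm$. Set
$$
Y=\mathrm{id}+\sum_\pm\chi_\pm(X_\pm-\mathrm{id}),\qquad\Psi^\varepsilon=e^{-i\sum_\pm\chi_\pm(\phi_\pm-\phi_0)}\,\psi\circ Y .
$$
We call $\Psi^\varepsilon$ the *blow-up* of $\psi$. Taylor's formula gives
$$
Y=x+\varepsilon Z+O(\varepsilon^2|x|^3),\qquad Z=\sum_\pm k^\pm\chi_\pm\big(-st\,\mathbf e_s+\tfrac12s^2\,\mathbf e_t\big),
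$$
with the corresponding estimate for the derivative. Hence $Y$ is a $C^1$ diffeomorphism from $S\cap B_{c/\varepsilon}$ onto a neighbourhood of the vertex in $\Omega_\varepsilon$. On $C_\pm$ we have $\Psi^\varepsilon=e^{i\phi_0}\tilde\psi$, so $\Psi^\varepsilon$ and $\psi$ have the same profiles.

By (3.5), $d(\phi_\pm-\phi_0)=F-X_\pm^*F+\frac12\kappa t^2ds$. So $\phi_\pm-\phi_0$ has the form $\varepsilon^{-2}\varpi_\pm(\varepsilon x)$, with $\varpi_\pm$ smooth and $O(|x|^3)$. By Cartan's formula, the potential $F$ is transformed into
$$
F+\varepsilon(Z^\perp+\nabla\varphi)+O(\varepsilon^2|x|^3),
$$
where $\varphi$ is homogeneous of degree $3$ and smooth away from $0$. On $C_\pm$ the transformed potential is exactly $F+\frac12\kappa t^2ds$. This forces
$$
\varphi=k^\pm\big(\tfrac16s^3+\tfrac12st^2\big)\quad\text{on }C_\pm .
$$

Define, with summation over repeated indices,
$$
\mathsf T_{lm}=e(\Psi)\delta_{lm}-2\operatorname{Re}\big(\overline{(\nabla_F\Psi)_l}\,(\nabla_F\Psi)_m\big),\qquad P(\Psi)=\mathsf T_{lm}\partial_lZ_m+2(Z^\perp+\nabla\varphi)\cdot\mathbf j_F ,
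$$
$$
\mathcal P_r(\Psi)=\int_{S_r}P(\Psi)-(k^++k^-)E_1r .
$$
For admissible $\psi$, the change of variables gives
$$
\int_{Y(S_R)}e(\psi)=\int_{S_R}e(\Psi^\varepsilon)+\varepsilon(k^++k^-)E_1R+\varepsilon\mathcal P_R(\Psi^\varepsilon)+\tilde O(\varepsilon^2).\tag{4.1}
$$

On $C_\pm$ we have $P=k^\pm\,\partial_\kappa e_\kappa(\tilde\psi)|_{\kappa=0}$. When $\tilde\psi=f$, the integral of this expression over $t>0$ is $k^\pm E_1$. Outside the cones, the coefficients of $P$ grow polynomially while (3.1) gives exponential decay in $|x|$. So (2.1) and (3.6) imply
$$
|\mathcal P_R(\Psi^\varepsilon)-\mathcal P_r(\Psi^\varepsilon)|+|z(\pm R)-z(\pm r)|\le C(e^{-cr}+\varepsilon R),\qquad1\le r\le R.\tag{4.2}
$$

### 4.2 Proof of Theorem 1(a)

**Compactness and existence.** Suppose that functions $\Psi_m$ with $|\Psi_m|\le1$ are local minimizers on sets exhausting $S$, for metrics and potentials converging locally uniformly to the Euclidean metric and to $F$. By (3.4) they are bounded in $H^1_{\rm loc}$, so a subsequence converges weakly to some $\Psi$. Testing the equations with $\zeta^2(\Psi_m-\Psi)$ shows that the convergence is strong in $H^1_{\rm loc}$. Comparing $\Psi_m$ with $\Psi_m+u$, for $u$ of bounded support, shows that $\Psi\in\mathcal M_\beta$.

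In particular $\mathcal M_\beta$ is compact, and blow-ups of minimizers have subsequential limits in $\mathcal M_\beta$. Every angle occurs in some $\Omega$, so $\mathcal M_\beta\neq\emptyset$.

**Asymptotics.** Let $\Psi\in\mathcal M_\beta$. The proofs of (3.1) and (3.9) apply with $\varepsilon=0$ and $\ell=\infty$. Letting $n_2\to\infty$ in (3.9) gives first $\sum d_n\le C$, and then $\sum_{n\ge m}d_n\le C(d_m+e^{-cm})$. Hence $d_n\le Ce^{-c|n|}$ on both edges.

By (2.1), $z(s)$ converges exponentially to limits $e^{i\vartheta_\pm}$. Elliptic regularity gives, for $|x|\ge1$,
$$
|\Psi|+|\nabla_F\Psi|\le Ce^{-c\operatorname{dist}(x,\partial S)},\qquad|u_\pm|+|\nabla_Fu_\pm|\le Ce^{-c|x|}\ \text{ in }C_\pm,\tag{4.3}
$$
where $u_\pm=\Psi-e^{i\vartheta_\pm}\Psi_0$. The constants are uniform over $\mathcal M_\beta$ and for $\beta$ in compact subsets of $(0,2\pi)$. For $|x|\le1$, rescaled elliptic estimates give $|\nabla\Psi|\le C/|x|$.

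Since $e(\Psi_0)=0$ on the edges, the integrals $\Lambda_\pm$ converge. On $\mathcal M_\beta$, convergence in $H^1_{\rm loc}$ implies local $C^1$ convergence away from the vertex. The uniform bounds therefore make $\vartheta$ and $\Lambda_\pm$ continuous. By (4.3), there is also a number $E_c(\Psi)$ with
$$
\int_{S_r}e(\Psi)=2rE_0+E_c(\Psi)+O(e^{-cr}).\tag{4.4}
$$
Replacing $S_r$ by $S\cap B_r$ changes the integral by $O(1/r)$.

**A lower bound.** Call $\Psi'\in H^1(S_r)$ *matched* if its trace on $\partial S_r\cap S$ equals $e^{i\theta^\pm}\chi(t/(\eta r))\Psi_0$ in $C_\pm$, for some phases $\theta^\pm$, and vanishes elsewhere. We claim that every matched $\Psi'$ satisfies
$$
\int_{S_r}e(\Psi')\ge2rE_0+E_c(\Psi)-Ce^{-cr}.\tag{4.5}
$$
Extend $\Psi'$ to $S_{r'}$ by $e^{i\theta(s)}\chi(t/(\eta|s|))\Psi_0$ in the cones and by zero elsewhere. Here $\theta$ goes linearly from $\theta^\pm$ to $\vartheta_\pm$. Since $\int Vf^2=0$, the added energy is
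$$
2(r'-r)E_0+O(e^{-cr})+O\big(1/(r'-r)\big).
$$
Interpolate to $\Psi$ in $S_{r'+1}\setminus S_{r'}$, use the minimality of $\Psi$, and let $r'\to\infty$. This proves (4.5).

By (4.3), any element of $\mathcal M_\beta$ can be made matched on $S_r$ by a change of size $O(e^{-cr})$ in $H^1$. So (4.4) and (4.5) show that $E_c(\Psi)=E_c(\beta)$ does not depend on $\Psi$.

**The flat angle.** If $\beta=\pi$, the problem for $e^{-i\phi_0}\Psi$ is invariant under translation in $s$. Any boundary point can therefore serve as the vertex in (4.3). Sending it to $-\infty$ gives $\Psi=e^{i\vartheta_+}\Psi_0$. This completes the proof. ∎

### 4.3 The first variation

**Lemma 9.** For $\Psi\in\mathcal M_\beta$,
$$
\mathcal P_r(\Psi)=k^+\Lambda_+(\Psi)+k^-\Lambda_-(\Psi)+O(e^{-cr}).
$$

*Proof.* The equation for $\Psi$ and the commutator $[(\nabla_F)_1,(\nabla_F)_2]=i$ give $\operatorname{div}\mathbf j_F=0$ and $Z_m\partial_l\mathsf T_{lm}=2Z^\perp\cdot\mathbf j_F$. Hence
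$$
P(\Psi)=\partial_l\big(\mathsf T_{lm}Z_m+2\varphi\,(\mathbf j_F)_l\big).
$$
Apply the divergence theorem on $S_r$. The vector field is bounded near the vertex, so the vertex contributes nothing.

On the edges, the Neumann condition reduces the outward flux to $-\frac12k^\pm s^2e(\Psi)$. On the rest of $\partial S_r$, (4.3) allows us to replace $\Psi$ by $e^{i\vartheta_\pm}\Psi_0$ in the cones and by $0$ elsewhere. The section $s=\pm r$ then contributes
$$
k^\pm\int_0^\infty\Big(-rt\big(f'^2+U(f)-V^2f^2\big)-\big(\tfrac13r^3+rt^2\big)Vf^2\Big)dt=k^\pm E_1r,
$$
up to $O(e^{-cr})$. ∎

## 5. Second-order expansion on a side

Let $J=[R,\ell-R]$. Consider bounded functions $v$ on $J\times\mathbb R_+$ with the following properties:

- $v=0$ for $t\ge2T$;
- $d_n\le C\varepsilon^2$ on all cells;
- at both ends of $J$, $v$ is a unimodular multiple of $f_T$.

For such $v$ we have $|z|=1+O(\varepsilon)$. Write $z=|z|e^{i\theta}$ and $\sigma=\theta'$, and put
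$$
\delta[v]=\int_J(\sigma-\lambda\kappa)\,ds=O(1).
$$

**Lemma 10.** Every such $v$ satisfies
$$
\int_J\!\int_0^{2T}e_\kappa(v)\ge E_0|J|+E_1\int_J\kappa+E_2\int_J\kappa^2+\frac{\Gamma\,\delta[v]^2}{|J|}-\tilde O(\varepsilon^2).\tag{5.1}
$$
For every prescribed bounded value of $\delta[v]$, there is a tame $v$ of this kind for which equality holds up to $\tilde O(\varepsilon^2)$.

*Proof.* **Expansion.** Write $v=e^{i\theta}(f_T+w)$ with $w=w_1+iw_2$. Then $\langle f,w_2\rangle=0$, and $w$ vanishes at the ends of $J$ and for $t\ge2T$. On $\{t\le2T\}$, polynomial weights in $t$ cost only logarithmic factors. The bound on $d_n$ thus gives
$$
\int_n^{n+1}\big(\sigma^2+\|w\|^2+\|w_t\|^2+\|w_s\|^2\big)ds=\tilde O(\varepsilon^2),\qquad\sup_s\|w\|=\tilde O(\varepsilon).\tag{5.2}
$$
We may replace $f_T$ by $f$ at a cost $O(\varepsilon^\infty)$. With $u=f+w$ and $V_*=V-\sigma-\frac12\kappa t^2$, the integrand is
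$$
(1-\kappa t)\big(|u_t|^2+U(u)\big)+\frac{|w_s|^2-2V_*\operatorname{Im}(\bar uw_s)+V_*^2|u|^2}{1-\kappa t}.
$$
Expand it to second order in $(w,\sigma,\kappa)$, using
$$
\frac{V_*}{1-\kappa t}=V-(\sigma-\kappa W)+\dots,\qquad\frac{V_*^2}{1-\kappa t}=V^2-2\sigma V+\kappa\alpha tV+(\sigma-\kappa W)^2+\dots
$$

The integrand has degree two in $(\sigma,w_s,w_t)$. So every term of order at least three contains a factor $\kappa$ or an undifferentiated factor $w$. By (5.2) and $\|w\|_{L^\infty_t}\le C\|w\|_{H^1_t}$, these terms contribute $\tilde O(\varepsilon^3)$ per cell, and $\tilde O(\varepsilon^2)$ in total.

The first-order terms in $w_1$ and $\sigma$ vanish by (1.5). The first-order term $-2\langle Vf,\partial_sw_2\rangle$ integrates to zero over $J$. After integrations by parts, the energy equals
$$
E_0|J|+E_1\int_J\kappa+\int_J\Big(\mathcal Q(w_1,\sigma,\kappa)+\mathcal B(w)+2\langle(\sigma-\kappa W)f,\partial_sw_2\rangle\Big)ds+\tilde O(\varepsilon^2),
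$$
where
$$
\mathcal Q(w_1,\sigma,\kappa)=\langle w_1,\mathcal Lw_1\rangle+2\langle g_{\sigma,\kappa},w_1\rangle+\|(\sigma-\kappa W)f\|^2,
$$
$$
\mathcal B(w)=\|Kw_2\|^2+\|w_s\|^2+4\langle Vw_2,\partial_sw_1\rangle .
$$
To identify the $\kappa w_1$ term we used $(tf')'+t\mu(f-f^3)+\alpha tVf=f'+2VWf$.

In the term $\langle(\sigma-\kappa W)f,\partial_sw_2\rangle$, the part with $\sigma$ vanishes because $w_2\perp f$. The part with $\kappa$ contributes $\tilde O(\varepsilon^2)$ after integration by parts in $s$, because $\kappa'=O(\varepsilon^2)$.

**Positivity.** Let $\hat w$ be tame, vanish at the ends of $J$, and satisfy $\hat w_2\perp f$. Let $\hat\sigma\in L^2(J)$. By Lemma 5, the function $e^{i\epsilon\int\hat\sigma}(f+\epsilon\hat w)$ has $\int_J\operatorname{ex}\ge0$ for every real $\epsilon$. The coefficient of $\epsilon^2$ gives
$$
\int_J\big(\mathcal Q(\hat w_1,\hat\sigma,0)+\mathcal B(\hat w)\big)ds\ge0.\tag{5.3}
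$$

**Completing the square.** Put
$$
\tau=\delta[v]/|J|,\qquad\sigma^*=\lambda\kappa+\tau,\qquad w^*=-\mathcal L^{-1}g_{\sigma^*,\kappa}.
$$
The function $w^*$ is real. It decays exponentially in $t$ with its derivatives, since $g_{\sigma,\kappa}$ does and the potential of $\mathcal L$ tends to infinity. Also $w^*=O(\varepsilon)$ and $\partial_sw^*=O(\varepsilon^2)$. By (1.3),
$$
\mathcal Q(w_1,\sigma,\kappa)=\Gamma\tau^2+E_2\kappa^2+2\Gamma\tau(\sigma-\sigma^*)+\mathcal Q(w_1-w^*,\sigma-\sigma^*,0).
$$
The third term integrates to zero, by the choice of $\tau$.

Let $\zeta=\min(1,\operatorname{dist}(s,\partial J))$ and $\hat w=w-\zeta w^*$. Replace $w_1-w^*$ by $\hat w_1$ in the last term, and $\mathcal B(w)$ by $\mathcal B(\hat w)$. By (5.2), this costs $\tilde O(\varepsilon^2)$ on the two end cells and $\tilde O(\varepsilon^3)$ on each other cell. Now (5.3) gives (5.1).

For equality, take $v=e^{i\int\sigma^*}\chi(t/T)(f+\zeta w^*)$. Then $\sigma=\sigma^*$ and $\hat w=O(\varepsilon^\infty)$. ∎

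## 6. Proofs of Theorems 2 and 3

Let $L_j$ be the lengths of the arcs of $\partial\Omega$, and $J_j$ the corresponding intervals of Section 5. The corner regions $Y(S_R)$ and the images of the rectangles $J_j\times(0,2T)$ cover $\{t(x)<2T\}$ without overlap.

Call an admissible $\psi$ *prepared* if it vanishes for $t(x)\ge2T$ and if $\tilde\psi=e^{i\theta_j^\pm}f_T$ on the sections $s=\pm R$ next to the $j$-th vertex. Here the two adjacent gauges $\phi_\pm$ are chosen to agree at that vertex. The blow-ups $\Psi_j^\varepsilon$ of a prepared function are matched on $S_R$. Lemma 10 applies to $\tilde\psi$ on each side. Let $\delta_j$ be the value of $\delta[\tilde\psi]$ on the $j$-th side.

**Flux quantization.** By (3.5), $\partial_s\phi=-F\cdot\gamma'-\alpha$ along the boundary. So $\phi$ changes by $-|\Omega|/\varepsilon^2-\alpha L/\varepsilon$ in one circuit. Since $\psi$ is single-valued,
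$$
\sum_j\delta_j+\sum_j(\theta_j^+-\theta_j^-)\equiv\frac{|\Omega|}{\varepsilon^2}+\frac{\alpha L}\varepsilon-\lambda\sum_j\int_{J_j}\kappa\pmod{2\pi}.\tag{6.1}
$$
The right side equals $\Phi_\varepsilon+\tilde O(\varepsilon)$. Conversely, corner and side pieces satisfying (6.1) can be multiplied by constant phases so that they join to an $H^1$ function.

Define $\mathcal R_\varepsilon$ by
$$
E^{\rm GL}_\varepsilon=\frac{LE_0}\varepsilon+E_1\int k+\sum_jE_c(\beta_j)+\varepsilon\Big(E_2\int k^2-L\|H\|^2+\mathcal R_\varepsilon\Big).
$$
We must compare $\mathcal R_\varepsilon$ with $\mathcal W(\Phi_\varepsilon)$. When adding up the pieces we use
$$
\sum_j\Big(\varepsilon R(k_j^++k_j^-)+\int_{J_j}\kappa\Big)=\int k+\tilde O(\varepsilon^2),\qquad\sum_j\int_{J_j}\kappa^2=\varepsilon\int k^2+\tilde O(\varepsilon^2),
$$
and $|J_j|^{-1}=\varepsilon/L_j+\tilde O(\varepsilon^2)$.

**Upper bound.** Let $((\Psi_j),\delta)$ attain $\mathcal W(\Phi_\varepsilon)$. Then $|\delta|\le\pi$. In the corner regions use the functions whose blow-ups are the $\Psi_j$, cut off for $t(x)\ge T$ and made matched. By (4.3), these changes are $O(\varepsilon^\infty)$ in $H^1$.

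On the sides use the optimal functions of Lemma 10, with $\delta_j=\delta L_j/L+\tilde O(\varepsilon)$ chosen so that (6.1) holds exactly. The resulting function is admissible. By (4.1), (4.4) and Lemmas 8–10,
$$
\mathcal R_\varepsilon\le\mathcal W(\Phi_\varepsilon)+\tilde O(\varepsilon).\tag{6.2}
$$

**Lower bound.** Let $\psi$ be a minimizer. On the two cells adjacent to each section $s=\pm R$, replace $\tilde\psi$ by
$$
\tilde\psi+\zeta(s)\big(e^{i\theta_j^\pm}f-\tilde\psi\big).
$$
Here $\zeta$ is the tent function equal to $1$ on the section, and $\theta_j^\pm=\arg z(\pm R)$. Then multiply the whole function by $\chi(t(x)/T)$. The result is prepared. By Lemma 5, (2.1), (3.6) and (3.7), its energy differs from $\mathcal E(\psi)$ by $O(\varepsilon^2)$.

Apply Lemma 8 to the minimizer. Apply (4.1), (4.5) and Lemma 10 to the prepared function. We obtain
$$
\mathcal R_\varepsilon\ge\sum_j\mathcal P_R(\Psi_j^\varepsilon)+\Gamma\sum_j\frac{\delta_j^2}{L_j}-\tilde O(\varepsilon)\ge\sum_j\mathcal P_R(\Psi_j^\varepsilon)+\frac\Gamma L\Big(\sum_j\delta_j\Big)^2-\tilde O(\varepsilon).\tag{6.3}
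$$

Take any sequence $\varepsilon\to0$. Along a subsequence, $\Phi_\varepsilon\to\Phi$ modulo $2\pi$, $\sum_j\delta_j\to\delta$, and $\Psi_j^\varepsilon\to\Psi_j\in\mathcal M_{\beta_j}$ in $H^1_{\rm loc}$. In (4.2), let first $\varepsilon\to0$ and then $r\to\infty$. With Lemma 9 this gives
$$
\mathcal P_R(\Psi_j^\varepsilon)\to k_j^+\Lambda_+(\Psi_j)+k_j^-\Lambda_-(\Psi_j),\qquad\theta_j^+-\theta_j^-\to\vartheta(\Psi_j).
$$
By (6.1), $((\Psi_j),\delta)$ satisfies the constraint in (1.4). Hence $\liminf\mathcal R_\varepsilon\ge\mathcal W(\Phi)$. Together with (6.2), this proves $\mathcal R_\varepsilon=\mathcal W(\Phi_\varepsilon)+o(1)$, which is the expansion in Theorem 2.

**Smooth domains and Theorem 3(c).** Apply Lemma 7 with a different marked point. It gives $d_n\le C\varepsilon^2$ on all cells near the original marked point. On $S_R$, the functions $Y-\mathrm{id}$, $X_\pm-\mathrm{id}$ and $\phi_\pm-\phi_0$ are $\tilde O(\varepsilon)$ in $C^1$. So by (2.1), $\Psi_1^\varepsilon$ is within $\tilde O(\varepsilon)$ of some $e^{i\theta}\Psi_0$ in $H^1(S_R)$.

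Consequently $\mathcal P_R(\Psi_1^\varepsilon)=\tilde O(\varepsilon)$ and $\theta_1^+-\theta_1^-=\tilde O(\varepsilon)$ modulo $2\pi$. Now (6.1)–(6.3) give
$$
\mathcal R_\varepsilon=\tfrac\Gamma L\operatorname{dist}(\Phi_\varepsilon,2\pi\mathbb Z)^2+\tilde O(\varepsilon),\qquad|\delta_1|\le\pi+\tilde O(\varepsilon).
$$
This completes the proof of Theorem 2.

By (3.11), the minimizer satisfies $\tilde\psi(s,0)=f(0)z(s)+O(\varepsilon)$ on $J_1$. On the rest of the boundary, $\tilde\psi(s,0)$ is within $\tilde O(\varepsilon)$ of a nonzero constant. Adding the increments of $\arg\tilde\psi$ and of $\phi$ gives
$$
2\pi\deg(\psi,\partial\Omega)=\delta_1-\Phi_\varepsilon+\tilde O(\varepsilon).
$$
This proves Theorem 3(c).

**Theorem 3(b).** Along the subsequence chosen above, the upper and lower bounds agree in the limit. Hence $((\Psi_j),\delta)$ attains the minimum in (1.4) and $\delta_j\to\delta L_j/L$. Moreover, (5.1) is an equality up to $o(\varepsilon)$ on each side.

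Let $v$ be the prepared function on the $j$-th side. Apply (5.1) to $e^{i\varepsilon\xi s}v$, for fixed $\xi\in[-1,1]$. The right side changes by $2\varepsilon\xi\Gamma\delta_j+O(\varepsilon\xi^2)$. By (3.13) and $\|a\|_\infty=\tilde O(\varepsilon^2)$, the left side changes by
$$
2\varepsilon\xi\iint\mathbf j_F\cdot\gamma'\,dt\,ds+O(\varepsilon\xi^2)=-2\varepsilon\xi I|J_j|+O(\varepsilon\xi^2)+o(\varepsilon).
$$
Thus $2\xi(I|J_j|+\Gamma\delta_j)\le C\xi^2+o(1)$ for every such $\xi$. This forces $I/\varepsilon\to-\Gamma\delta/L$. Since $\operatorname{curl}A-1=\varepsilon^2h$, the claim follows from (3.2).

**The lower bound in Theorem 3(a).** Suppose that the $L^2$ norm in (1.1) is $o(\varepsilon)$ along a sequence. Then any limit of blow-ups at the $j$-th vertex satisfies $|\Psi_j|^2=f^2(\operatorname{dist}(\cdot,\partial S))$. The left side is smooth in $S$. The right side fails to be $C^1$ on the bisector if $\beta_j<\pi$. It fails to be $C^2$ on the two normals through the vertex if $\beta_j>\pi$. Hence all $\beta_j=\pi$. ∎

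## 7. Proof of Theorem 1(b)

**Reduction to the half-plane.** Choose a smooth function $g$ on $[0,\pi]$, equal to $0$ on $[0,\pi/4]$ and to $1$ on $[3\pi/4,\pi]$. Put $g_\beta(\theta)=\theta+(\beta-\pi)g(\theta)$. For $\beta$ near $\pi$, the map given in polar coordinates by
$$
G_\beta(r,\theta)=\big(r\,g_\beta'(\theta)^{-1/2},\ g_\beta(\theta)\big)
$$
is bi-Lipschitz from the half-plane onto $S$. It is rigid near both edges. It preserves $F=\frac12r^2d\theta$, and hence also area.

For $\Psi\in\mathcal M_\beta$, write $\Psi\circ G_\beta=e^{i\phi_0}v$. The energy density becomes
$$
|Dv|^2+U(v)+M_\beta^{lm}\operatorname{Re}(\overline{D_lv}\,D_mv).
$$
The matrix $M_\beta\in L^\infty$ is supported in $\{t\ge|s|\}$, depends analytically on $\beta$, and vanishes at $\beta=\pi$.

The compactness argument of Section 4.2, the description of $\mathcal M_\pi$, and the uniform bounds (4.3) give
$$
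\sup_{\Psi\in\mathcal M_\beta}\int_{\mathbb R}d[v]\,ds\to0\qquad\text{as }\beta\to\pi.\tag{7.1}
$$

**A polynomial functional.** Let $\mathcal Y$ be the real Hilbert space of pairs $(w,\sigma)$ with $w,Dw\in L^2(\mathbb R^2_+)$, $\operatorname{Im}w(s,\cdot)\perp f$, and $\sigma\in L^2(\mathbb R;\mathbb R)$. To each pair associate $v=e^{i\int_0^s\sigma}(f+w)$.

By the diamagnetic inequality, the norm of $\mathcal Y$ controls $\sup_s\|w(s,\cdot)\|$ and $\|w\|_{L^4}$. From the definition of $d$ it follows that
$$
\int_{\mathbb R} d[v]\,ds\asymp\|(w,\sigma)\|_{\mathcal Y}^2
$$
near $0\in\mathcal Y$. Conversely, if $\int d[v]$ is small, then $|z|$ is uniformly close to $1$. Taking $\sigma=(\arg z)'$ then represents $v$, up to a constant phase, by a small element of $\mathcal Y$. By (7.1), this applies to every $\Psi\in\mathcal M_\beta$ when $\beta$ is close to $\pi$.

Define
$$
\mathcal F_\beta(w,\sigma)=\int_{\mathbb R}\big(\operatorname{ex}[v]+2\langle Vf,\partial_s\operatorname{Im}w\rangle\big)ds+\int_{\mathbb R^2_+}M_\beta^{lm}\operatorname{Re}(\overline{D_lv}\,D_mv).
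$$
As in Section 5, the first integrand has no constant or linear part in $(w,\sigma)$. So $\mathcal F_\beta$ is a continuous polynomial of degree four on $\mathcal Y$, and it is analytic in $\beta$.

By Lemma 5 and density, $\mathcal F_\pi\ge c\|(w,\sigma)\|^2_{\mathcal Y}$ near $0$. Its Hessian at $0$ is therefore coercive. By the analytic implicit function theorem, for $\beta$ near $\pi$ the functional $\mathcal F_\beta$ has exactly one critical point in a fixed neighbourhood of $0$, and this point depends analytically on $\beta$.

**Corner states are critical points.** Let $(w,\sigma)$ represent $\Psi\in\mathcal M_\beta$. By local minimality, the derivative of $\mathcal F_\beta$ vanishes on compactly supported variations of $w$. It also vanishes on variations $\xi'$ of $\sigma$ with $\xi\in C_c^\infty(\mathbb R)$. Indeed, these variations multiply $v$ by $e^{i\epsilon\xi(s)}$, and they can be cut off at large $t$ by (4.3).

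Such functions $\xi'$ are dense in $L^2(\mathbb R)$, so $(w,\sigma)$ is a critical point. This proves uniqueness up to a constant phase. By (4.3) and (4.4), the critical value is $E_c(\beta)$, which is therefore analytic. ∎
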